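\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{conjecture}{Conjecture}
\newtheorem{problem}{Problem}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{Packing a Degree Sequence With a Graph of Linear Maximum Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A degree sequence $\pi$ packs with an $n$-vertex graph $G_2$ if some realization of $\pi$ is a subgraph of the complement of $G_2$. Shook showed that the product condition of the BEC conjecture suffices. We show that, when the terms of $\pi$ are positive and lie within a factor $o(n/\log n)$ of each other, the problem is governed instead by the edge density $q$ that $\pi$ forces. The sequence packs with every graph of maximum degree at most $(\varphi(q)-o(1))n$, where $\varphi(q)=1/2$ for $q\le 1/4$ and $\varphi(q)=2\sqrt q(1-\sqrt q)$ otherwise. This is best possible for every $q$. The realization can be taken connected whenever the degree sum allows it. For almost regular $G_2$ we find the threshold for a connected realization of each individual sequence: it is $(\min\{1/2,1-q\}+o(1))n$. We also prove a component-wise version and an exact extension of the Hajnal--Szemer\'edi Theorem. Together they answer Shook's component-wise packing problem when $\Delta(G_1)\ge4$ and no component of $G_1$ has order strictly between $\Delta(G_1)+1$ and a constant times $\Delta(G_1)^2$.
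\end{abstract}

\section{Introduction}
Graphs are finite and simple, and logarithms are natural. We write $\Delta(G)$ and $\delta(G)$ for the maximum and minimum degree of $G$, $\overline G$ for its complement, and $N_G[v]$ for a closed neighborhood. Complete and complete bipartite graphs are written $K^k$ and $K^{k,l}$. For vertex sets $X$ and $Y$, not necessarily disjoint, $e(X,Y)$ counts the adjacent ordered pairs in $X\times Y$. For a function $f$ on the vertices, $f(X)=\sum_{v\in X}f(v)$. Throughout, $G_1$ and $G_2$ have order $n$, and $\Delta_i=\Delta(G_i)$.

Sections~\ref{sec:bec} and~\ref{sec:ds} review earlier work. Section~\ref{sec:main} opens with the main theorem, whose proof is postponed to Section~\ref{sec:proof}. We show that it is sharp in Section~\ref{sec:sharp}, extend it to component-wise packing in Section~\ref{sec:cw}, and allow small components in Section~\ref{sec:small}.

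\subsection{The BEC Conjecture}\label{sec:bec}
The graphs $G_1$ and $G_2$ \emph{pack} if $\overline{G_2}$ contains a copy of $G_1$. Sauer and Spencer \cite{SS} proved that $2\Delta_1\Delta_2<n$ suffices. Bollob\'as and Eldridge \cite{BE} and Catlin \cite{Cat} proposed the following.

\begin{conjecture}[BEC conjecture]
If $(\Delta_1+1)(\Delta_2+1)\le n+1$, then $G_1$ and $G_2$ pack.
\end{conjecture}

The conjecture contains the Hajnal--Szemer\'edi Theorem \cite{HS}, and it holds for $\Delta_1\le2$ \cite{AB}. Kim and Liu \cite{KL} recently proved it asymptotically, and exactly when one maximum degree is bounded and $n$ is large. Lin and Yang \cite{LY} obtained the second result independently.

\subsection{Degree Sequence Packing}\label{sec:ds}
A sequence $\pi$ \emph{packs} with $G_2$ if some graph with degree sequence $\pi$ does. We write $\pi(G)$ for the degree sequence of $G$.

\begin{theorem}[Shook \cite{Sh}]\label{thm:shook}
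If $(\Delta_1+1)(\Delta_2+1)\le n+\min\{\Delta_1,\Delta_2\}$, then $\pi(G_1)$ packs with $G_2$.
\end{theorem}

Shook suggested that the bound could be improved when $\Delta_2>\Delta_1$ and $G_1$ has few isolated vertices. Three special cases are known, each with $\delta_1=\delta(G_1)\ge1$.
\begin{itemize}
\item Csaba and V\'as\'arhelyi \cite{CV} showed that $\Delta_2\le(1/2-\eps)n$ suffices if $\Delta_1$ is bounded and $n$ is large.
\item Katerinis and Tsikopoulos \cite{KT} showed that $\Delta_2+1\le\delta_1n/(\delta_1+\Delta_1)$ suffices if $(\delta_1+\Delta_1)(\delta_1+\Delta_1-3)<\delta_1n$. They also allow the degree at each vertex to be prescribed.
\item Christofides, K\"uhn, and Osthus \cite{CKO} found, up to an additive constant, the largest even $r$ for which a given minimum degree forces an $r$-factor. Csaba \cite{Cs} had treated bipartite graphs.
\end{itemize}

Shook also proposed a step between Theorem~\ref{thm:shook} and the BEC conjecture. Say that $\pi(G_1)$ \emph{component-wise packs} with $G_2$ if we can replace each component of $G_1$ by a connected graph with the same degree sequence so that the result packs with $G_2$.

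\begin{problem}[\cite{Sh}]\label{prob}
If $(\Delta_1+1)(\Delta_2+1)\le n+1$, does $\pi(G_1)$ component-wise pack with $G_2$?
\end{problem}

We do not prove the BEC conjecture, and we answer Problem~\ref{prob} only in part. Our main theorem concerns a range that the conjecture does not reach, since it allows both $\Delta_1$ and $\Delta_2$ to be linear in $n$.

\section{Our Contributions}\label{sec:main}
Let $\pi=(d_1,\dots,d_n)$ be a non-increasing sequence of positive integers with sum $M$, where $n\ge2$. For real $x\ge0$, let $g_\pi(x)$ be the sum of the terms with index at most $x$. In any realization, the $x$ vertices of largest degree and the $y$ vertices of largest degree form at least $g_\pi(x)+g_\pi(y)-M$ adjacent ordered pairs. We therefore define the \emph{forced density} of $\pi$, a maximum over integers, by
\[
q(\pi)=\max_{1\le x,y\le n}\frac{g_\pi(x)+g_\pi(y)-M}{xy}.
\]
The condition $q(\pi)\le1$ is the bipartite relaxation of the Erd\H{o}s--Gallai inequalities \cite{EG}. An $r$-regular sequence has $q(\pi)=r/n$. We call $\pi$ \emph{$c$-spread} if $d_1/d_n\le cn/\log n$. For small $c$ this forces $n$ to be large. Let
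\[
\varphi(q)=\begin{cases}1/2&\text{if }q\le1/4,\\ 2\sqrt q\,(1-\sqrt q)&\text{if }q\ge1/4.\end{cases}
\]
This function is non-increasing, it is $1$-Lipschitz on $[0,1]$, and $\varphi(q)\le\min\{1/2,1-q\}$.

\begin{theorem}\label{thm:main}
For every $\eps>0$ there is a $c>0$ with the following property. Let $\pi$ be a $c$-spread sequence of $n$ positive integers with even sum $M$. Suppose that either
\begin{enumerate}[label=(\alph*)]
\item $\Delta_2\le(\varphi(q(\pi))-\eps)n$, or
\item $\Delta_2\le(\min\{1/2,\,1-q(\pi)\}-\eps)n$ and $\Delta_2-\delta(G_2)\le cn$.
\end{enumerate}
Then $\pi$ packs with $G_2$. If $M\ge2(n-1)$, then a connected realization of $\pi$ packs with $G_2$.
\end{theorem}
\begin{proof}See Section~\ref{sec:proof}.\end{proof}

The function $\varphi$ is the one found in \cite{CKO,Cs} for regular factors. Thus (a) says that regular sequences are asymptotically the hardest to pack among spread sequences with a given forced density. Part (b) is sharp for each individual sequence, as we show below.

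Two bounds on $q(\pi)$ are useful:
\begin{equation}\label{eq:qbounds}
q(\pi)\le\frac{(d_1+d_n)^2}{4d_nn}\qquad\text{and}\qquad q(\pi)\le\frac{d_1^2}{M}.
\end{equation}
For the first, if $x\le y$, then the quotient defining $q(\pi)$ is at most $(xd_1-(n-y)d_n)/(xy)$. This is at most $(d_1+d_n)/y-nd_n/y^2$, which we maximize over $y$. For the second, use $a+b-M\le ab/M$ for $0\le a,b\le M$.

\begin{corollary}\label{cor:half}
Let $\eps>0$ and let $n$ be sufficiently large. If $\delta_1=\delta(G_1)\ge1$, $(\delta_1+\Delta_1)^2\le\delta_1n$, and $\Delta_2\le(1/2-\eps)n$, then $\pi(G_1)$ packs with $G_2$.
\end{corollary}
\begin{proof}
Here $q(\pi(G_1))\le1/4$ by (\ref{eq:qbounds}), and $\Delta_1/\delta_1\le\sqrt n$.
\end{proof}

This extends the theorem of Csaba and V\'as\'arhelyi from bounded degrees to degrees of order $\sqrt{\delta_1n}$. For $\delta_1=1$ and $\Delta_1$ near $\sqrt n$, Theorem~\ref{thm:shook} and the theorem of Katerinis and Tsikopoulos both require $\Delta_2=O(\sqrt n)$.

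\subsection{Sharpness}\label{sec:sharp}
\begin{theorem}\label{thm:sharp}
Let $\eps>0$.
\begin{enumerate}[label=(\roman*)]
\item There is a $c>0$ such that every $c$-spread degree sequence $\pi$ fails to pack with some $G_2$ that has $\Delta_2\le(1-q(\pi)+\eps)n$ and $\Delta_2-\delta(G_2)\le2\sqrt{n\log n}$.
\item For fixed $q\in(0,1)$ and large $n$, some regular sequence with $q(\pi)=q+O(1/n)$ fails to pack with some $G_2$ that has $\Delta_2\le(\varphi(q)+\eps)n$.
\item For fixed $p\in(0,1)$ and infinitely many $n$, some degree sequence with $d_1/d_n=O(n/\log n)$ and $q(\pi)=o(1)$ fails to pack with some $G_2$ whose degrees are all $(p+o(1))n$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) Let $q=q(\pi)\le1$. If $q\le\eps$, take $G_2=K^n$. Otherwise let $\overline{G_2}$ be the random graph with edge probability $q-\eps/2$. With high probability, all its degrees are within $\sqrt{n\log n}$ of their mean. Let $x\le y$ attain the maximum defining $q$.

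Suppose $x\ge24\eps^{-2}\log n$. A packing would give sets $X\subseteq Y$ of sizes $x$ and $y$ with $e(X,Y)\ge qxy$ in $\overline{G_2}$. By Hoeffding's inequality \cite{Ho}, such sets exist with probability at most $n^{2y}\exp(-\eps^2xy/8)=o(1)$.

Suppose $x$ is smaller. Since $(n-y)d_n<xd_1$, we have $n-y\le\eps n/8$ when $c$ is small. Then $d_1\ge qy\ge(q-\eps/8)n>\Delta(\overline{G_2})$.

(ii) The construction is the one used for regular factors in \cite{CKO}. Let $r$ be an even integer nearest to $qn$. If $q\le1/4$, let $G_2$ be $K^{\lfloor n/2\rfloor+1}$ together with isolated vertices. No $r$-regular graph has an independent set that large.

If $q>1/4$, we may assume $\varphi(q)+\eps<\sqrt q$. Let $G_2$ be a $b$-regular graph on a set $X$ of $\lceil\sqrt q\,n\rceil$ vertices, together with isolated vertices. Here $b$ is the largest even integer not exceeding $(\varphi(q)+\eps)n$. An $r$-factor of $\overline{G_2}$ would give $r|X|\le|X|(|X|-b)+r(n-|X|)$. Dividing by $n^2$ yields $\eps\sqrt q\le o(1)$, a contradiction.

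(iii) We follow the example of Koml\'os, S\'ark\"ozy, and Szemer\'edi \cite{KSS} for trees. Let $h$ be large, and let $n$ be the least multiple of $h$ with $n\ge p^{-2h}$. Let $\pi$ be the degree sequence of $h$ disjoint stars of equal order.

The matrix with entry $1/h$ at each center--leaf pair, and zero elsewhere, has row and column sums $\pi$. Its $x\times y$ corner has sum at least $g_\pi(x)+g_\pi(y)-M$, so $q(\pi)\le1/h$. In any realization, at most $h^2$ leaves have no neighbor among the $h$ centers. However, with high probability, every $h$ vertices of the random graph $G_2$ with edge probability $p$ have at least $\sqrt n/2$ common neighbors.
\end{proof}

No connected graph packs with $K^{\lfloor n/2\rfloor,\lceil n/2\rceil}$. Hence, for every degree sequence with $d_1/d_n=o(n/\log n)$ and $M\ge2(n-1)$, the threshold for packing a connected realization with all almost regular graphs is $(\min\{1/2,1-q(\pi)\}+o(1))n$. For arbitrary graphs the threshold is $(1/2+o(1))n$ when $q(\pi)\le1/4$. For larger $q(\pi)$, the coefficients of $n$ in our lower and upper bounds have ratio at least $2\sqrt2-2>0.82$, and this ratio tends to $1$ as $q(\pi)\to1$.

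\subsection{Component-Wise Packing}\label{sec:cw}
\begin{lemma}\label{lem:split}
Let $n=m_1+\dots+m_r$ with every $m_i\ge1000$. If $G$ has order $n$ and $\Delta(G)\le\beta n$, then $V(G)$ has a partition into sets $S_i$ with $|S_i|=m_i$ and $\Delta(G[S_i])\le(\beta+9m_i^{-1/3})m_i$.
\end{lemma}
\begin{proof}
Split $V(G)$ at random into two parts of given sizes $n_1,n_2\ge1000$. Consider the vertices of part $j$ with more than $\beta n_j+n_j^{2/3}$ neighbors in that part. By Hoeffding's inequality, their expected number is at most $n_j\exp(-2n_j^{1/3})<1/2$. So some split increases the ratio of maximum degree to order by at most $n_j^{-1/3}$ in each part $j$.

We apply this recursively. If some $m_i\ge n/3$, we split off $m_i$. Otherwise we divide the list into two lists with sums at most $2n/3$. Every part that is split again has at most two thirds the size of its parent. The total increase for $S_i$ is therefore at most $m_i^{-1/3}\bigl(1+\sum_{j\ge0}(2/3)^{j/3}\bigr)\le9m_i^{-1/3}$.
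\end{proof}

\begin{theorem}\label{thm:cw}
For every $\eps>0$ there is a $c>0$ with the following property. Suppose that, for every component $C$ of $G_1$ that has an edge, $\pi(C)$ is $c$-spread and $\Delta_2\le(\varphi(q(\pi(C)))-\eps)n$. Then $\pi(G_1)$ component-wise packs with $G_2$.
\end{theorem}
\begin{proof}
We may assume $G_1$ has an edge. Choose $m_0\ge1000$ with $9m_0^{-1/3}\le\eps/3$. For small $c$, every component with an edge has order at least $3m_0/\eps$.

If $G_1$ has at least $m_0$ isolated vertices, we treat them together as one part. Otherwise we place them arbitrarily and delete their positions from $G_2$. This increases the ratio of maximum degree to order by at most $\eps/3$. Now apply Lemma~\ref{lem:split}, and then apply Theorem~\ref{thm:main}(a) with $\eps/3$ to each part that corresponds to a component with an edge.
\end{proof}

\subsection{Small Components}\label{sec:small}
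A component $K^k$ needs an independent set of size $k$ in $G_2$, so small components call for a condition of Hajnal--Szemer\'edi type. We start from a result of Kim and Xiang.

\begin{theorem}[{\cite[Corollary 1.3]{KX}}]\label{thm:KX}
Let $G$ have order $n$ and $\Delta(G)\le b$, and let $k(b+1)\le n+1$. Then, for any list of positive integers at most $k$ with sum $n$, the set $V(G)$ can be partitioned into independent sets of these sizes.
\end{theorem}

We show that any part of this partition can be replaced by one sparse set. The result is exact and holds for all $n$. Its proof adapts the solo neighbor argument of Kierstead and Kostochka \cite{KK}.

\begin{theorem}\label{thm:left}
Let $G$ have order $n$ and $\Delta(G)\le b$, and let $k(b+1)\le n+1$. Let $m_1,\dots,m_r$ be positive integers at most $k$, and suppose $u=n-\sum m_i\ge1$. Then $G$ has disjoint independent sets of sizes $m_1,\dots,m_r$ such that the set $U$ of remaining vertices satisfies $\Delta(G[U])<2u/k$.
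\end{theorem}
\begin{proof}
By Theorem~\ref{thm:KX}, disjoint independent sets of these sizes exist. Choose them so that $G[U]$ has the fewest edges, and suppose $D=\Delta(G[U])\ge2u/k$. Obtain $U'$ from $U$ by deleting a vertex of degree $D$ in $G[U]$. Let $Z$ be the set of vertices outside $U'$ with fewer than $D$ neighbors in $U'$. At most $(u-1)b/D\le kb/2$ vertices lie outside $U'\cup Z$. Therefore
\begin{equation}\label{eq:Z}
2|Z|\ge2(n-u+1)-kb\ge kb+2k-2u>k(b-D).
\end{equation}

A \emph{state} is a family of disjoint independent sets in $G-U'$ of sizes $m_1,\dots,m_r$, called \emph{classes}. Each state leaves one vertex of $G-U'$ uncovered. By the choice of $U$, that vertex is never in $Z$.

A class is \emph{marked} if it meets $Z$. A \emph{link} is a pair $(S,W)$ of classes such that $S$ is unmarked, $W$ is marked, and some vertex of $S$ has no neighbor in $W$. Choose a state and a family of links, no two sharing a class, so that the family is as large as possible. Call the classes in these links \emph{linked}, and let $x$ be the uncovered vertex.

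A class $S$ is \emph{reachable} if there are distinct classes $S_1,\dots,S_j=S$ and vertices $y_0=x$ and $y_i\in S_i$ such that $y_{i-1}$ has no neighbor in $S_i$ for each $i$. Replacing each $y_i$ by $y_{i-1}$ uncovers $y_j$, which may be any vertex of $S$.

No reachable class is marked or linked. Otherwise, consider the first such class on one of these sequences. If it is marked, we can uncover a vertex of $Z$. If it is the class $S$ of a chosen link $(S,W)$, we can uncover a vertex with no neighbor in $W$, and then substitute it for a vertex of $W\cap Z$.

Let $R$ consist of $x$ and the vertices of the reachable classes. Each $y\in R$ lies outside $Z$, so it has at most $b-D$ neighbors outside $U'$. It also has a neighbor in every class that is not reachable, and there are at least $(n-u+1-|R|)/k$ such classes. Since $D\ge u/k$, we get $\Delta(G[R])\le|R|/k-1$. Hence $R$ contains an independent set $X$ of size $k$.

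Let $W$ be a marked class that is not linked, and suppose $y\in X$ has a unique neighbor $w$ in $W$. Uncover $y$ and substitute it for $w$. Now $w$ is uncovered, so $w\notin Z$ and $W-w+y$ is marked. Suppose another $y'\in X$ also had $w$ as its unique neighbor in $W$. Then the class now containing $y'$ would form a further link with $W-w+y$, contrary to our choice. So at most $|W-Z|$ vertices of $X$ have exactly one neighbor in $W$, and
\[
e(X,W)\ge2k-|W-Z|\ge2|W\cap Z|.
\]
For a chosen link $(S,W)$ we have $e(X,S\cup W)\ge2k\ge2|W\cap Z|$. Summing gives $k(b-D)\ge2|Z|$, which contradicts (\ref{eq:Z}).
\end{proof}

\begin{theorem}\label{thm:mix}
For every $\eps>0$ there is a $c>0$ with the following property. Let $k$ be a positive integer with $k(\Delta_2+1)\le n+1$. Suppose that, for every component $C$ of $G_1$ with more than $k$ vertices, $\pi(C)$ is $c$-spread and $\varphi(q(\pi(C)))\ge2/k+\eps$. Then $\pi(G_1)$ component-wise packs with $G_2$.
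\end{theorem}
\begin{proof}
If no component has more than $k$ vertices, use Theorem~\ref{thm:KX}. Otherwise apply Theorem~\ref{thm:left} to $G_2$, with the orders of the small components as the $m_i$. Place each small component on its independent set, and apply Theorem~\ref{thm:cw} to $G_2[U]$.
\end{proof}

Here $\Delta_1$ may be far larger than $k$. Taking $k=\Delta_1+1$ gives the following.

\begin{corollary}\label{cor:prob}
Problem~\ref{prob} has a positive answer in each of these cases.
\begin{enumerate}[label=(\roman*)]
\item $\Delta_1\ge4$, and no component of $G_1$ has order strictly between $\Delta_1+1$ and $C_0\Delta_1^2$. Here $C_0$ is an absolute constant.
\item $\Delta_1$ is large in terms of a given $\gamma>0$, every component of $G_1$ is regular, and none has order strictly between $\Delta_1+1$ and $(1+\gamma)\Delta_1$.
\end{enumerate}
\end{corollary}
\begin{proof}
In (i), take $\eps=1/10$. If $C_0$ is large, then every component with more than $k$ vertices is $c$-spread, and its forced density is at most $1/4$ by (\ref{eq:qbounds}). In (ii), every such component has forced density at most $1/(1+\gamma)$, and we take $\eps=\varphi(1/(1+\gamma))/2$.
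\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
We assign the terms of $\pi$ to the vertices essentially at random and then find a factor with these degrees. The difficulty is that the degrees may vary widely, so the random error at a few vertices of large degree can exceed the slack in Tutte's condition. Lemma~\ref{lem:factor} deals with this.

\subsection{Factors of Ordered Graphs}
An \emph{$f$-factor} of a graph $\Gamma$ is a spanning subgraph in which each vertex $v$ has degree $f(v)$. An \emph{interval} of an ordered set is a set of consecutive elements.

\begin{lemma}\label{lem:factor}
Let $0<\eta\le1/40$ and $K=20\eta^{-3}$, and let $s\ge K$ be an integer. Let $q\ge1/4$ and $0\le\beta\le\min\{1/2,1-q\}-10\eta$. Let $\Gamma$ be a graph on an ordered set $V$ of $m$ vertices. Let $f$ be a non-increasing positive integer function on $V$ with even sum $M$ and maximum $\Delta$, and write $g=g_f$. Suppose that the following hold, where $I$ and $J$ range over all intervals with at least $s$ vertices.
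\begin{enumerate}[label=(H\arabic*)]
\item Every vertex has at least $(1-\beta)|I|$ neighbors in $I$.
\item $e(X,Y)\ge(q+10\eta)\bigl(|X||J|+|I||Y|-|I||J|\bigr)$ for all $X\subseteq I$ and $Y\subseteq J$.
\item $g(x)+g(y)-M\le qxy$ for all integers $x,y\in[s,m]$.
\item $M-g(\Delta/q)\ge Ks\Delta$.
\end{enumerate}
Then $\Gamma$ has an $f$-factor.
\end{lemma}
\begin{proof}See Section~\ref{sec:factor}.\end{proof}

\begin{lemma}\label{lem:H2}
In the setting of Lemma~\ref{lem:factor}, (H1) implies (H2) if either
\begin{enumerate}[label=(\alph*)]
\item $\beta\le\varphi(q+10\eta)$, or
\item $\beta\le1-q-11\eta$ and every vertex has at most $(1-\beta+10\eta^2)|I|$ neighbors in each interval $I$ with $|I|\ge s$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\rho=q+10\eta$, $\alpha=|X|/|I|$, $\nu=|Y|/|J|$, and $z=e(X,Y)/(|I||J|)$. We must show that $z\ge\rho(\alpha+\nu-1)$. We may assume $1-\nu<\alpha\le\nu$, so $\nu>1/2$. By (H1), $z\ge\alpha(\nu-\beta)$.

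(a) The expression $\alpha(\nu-\beta)-\rho(\alpha+\nu-1)$ is linear in $\alpha$. It is non-negative at $\alpha=1-\nu$. At $\alpha=\nu$ it is at least $(\nu-\sqrt\rho)^2$, because $\beta\le2\sqrt\rho-2\rho$.

(b) We have $z\ge10\eta\alpha$. Since $e(X,Y)\ge e(X,J)-e(I,J-Y)$, we also have
\[
z\ge(1-\beta)(\alpha+\nu-1)-10\eta^2\alpha.
\]
Averaging these bounds with weights $\eta$ and $1-\eta$ gives $z\ge(1-\beta-\eta)(\alpha+\nu-1)$.
\end{proof}

\subsection{Beginning of the Proof}
We may assume $\eps\le1/2$. Set
\[
\eta=\frac{\eps}{25},\quad q_0=\max\{q(\pi),\tfrac14\},\quad q=q_0+\eta,\quad\beta_0=\frac{\Delta_2}{n},\quad\beta=\beta_0+3\eta^2.
\]
Replacing $q(\pi)$ by $q_0$ does not change (a) or (b). In both cases $\beta\le\min\{1/2,1-q_0\}-24\eta$. Let $K=20\eta^{-3}$ and
\[
s_1=2\eta^{-2}\log n,\quad t=\lceil\eta^{-3}\log n\rceil,\quad s=\lceil\eta^{-6}\log n\rceil,\quad\Lambda=\frac{\eta\log n}{16c}.
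\]
We take $c\le\eta^2$ sufficiently small in terms of $\eta$. In particular, $n$ is large and $\Lambda\ge2Ks$.

\subsubsection{Laying Off the Leaves}
If $M\ge2(n-1)$, let $\ell$ be the number of terms equal to $1$. Otherwise let $\ell=0$. Put $m=n-\ell$. Starting from $(d_1,\dots,d_m)$, subtract $1$ from the last largest entry, and do this $\ell$ times in all. This is the laying-off operation of Havel and Hakimi.

We obtain a non-increasing sequence $f=(f_1,\dots,f_m)$ with even sum $M_f=M-2\ell$ and maximum $\Delta_f$. If $M\ge2n$, then every $f_i\ge2$. If $M=2n-2$, then two entries equal $1$ and the rest equal $2$.

\begin{claim}\label{cl:f}
For $1\le x\le y\le m$ we have $g_f(x)+g_f(y)-M_f\le q_0xy+x$. Moreover, $M_f-g_f(\Delta_f/q)\ge\Lambda\Delta_f$.
\end{claim}
\begin{proof}
Suppose $\ell=0$. The first statement is immediate. Since $d_1\le q_0n$, at least $\eta n$ indices exceed $d_1/q$. Their terms sum to at least $\eta nd_n\ge\Lambda d_1$.

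Now let $\ell>0$, so that $d_1\le cn/\log n$. Put $\lambda=\Delta_f-1$, and let $h$ be the number of indices with $d_i\ge\Delta_f$. Then $f_i\in\{\lambda,\lambda+1\}$ for $i\le h$, and $f_i=d_i$ for $i>h$. There are three cases for the first statement.
\begin{itemize}
\item If $x\ge h$, then the left side is the same for $f$ as for $\pi$, so it is at most $q_0xy$.
\item If $x<h\le y$, then $g_f(x)\le(x/h)g_f(h)+x$ and $g_f(y)-M_f\le0$. So the left side is at most $(x/h)(g_f(h)+g_f(y)-M_f)+x\le q_0xy+x$.
\item If $y<h$, put $\tau=M_f-g_f(h)$. The left side is at most $x+(x+y-h)\lambda-\tau$, which is at most $x$ when $x+y\le h$. The first case gives $h\lambda-\tau\le q_0h^2$. So for $x+y>h$ the left side is at most $x+q_0h(x+y-h)\le x+q_0xy$.
\end{itemize}

For the second statement, note that $md_1\ge M-\ell\ge n-2$. If $m\ge n/2$ or $\Delta_f\le4/\eta$, then $m\ge2\Lambda\Delta_f$. In that case $M_f-g_f(\Delta_f/q)\ge m-4\Delta_f\ge\Lambda\Delta_f$.

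Otherwise $h\ge\ell/d_1\ge(\log n)/(2c)$. Apply the first statement to $h$ and $y=\min\{m,\lfloor\Delta_f/q\rfloor\}$. This gives
\[
M_f-g_f(y)\ge h(\Delta_f-1)-q_0hy-h\ge h(\eta\Delta_f-2)\ge h\eta\Delta_f/2\ge\Lambda\Delta_f.\qedhere
\]
\end{proof}

In particular, $M_f\ge\Lambda\Delta_f$ and $m\ge\Lambda$.

\subsubsection{Assigning the Degrees}
Let $r_i=d_i-f_i$ for $i\le m$. The treatment of the leaves in the next claim is close in spirit to V\'as\'arhelyi's bipartite packing theorem \cite{Va}.

\begin{claim}\label{cl:order}
The vertices of $G_2$ can be labeled $v_1,\dots,v_n$ so that the following hold.
\begin{enumerate}[label=(\roman*)]
\item In $\overline{G_2}$ we can join each $v_i$, $i\le m$, to $r_i$ of the vertices $v_{m+1},\dots,v_n$, using each of these vertices exactly once.
\item For every vertex $v$ and every interval $I$ of $v_1,\dots,v_m$,
\begin{equation}\label{eq:disc}
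|N_{G_2}[v]\cap I|\le(\beta_0+2\eta^2)|I|+s_1.
\end{equation}
In case (b), also $|N_{G_2}[v]\cap I|\ge(\beta_0-3\eta^2)|I|-s_1$.
\end{enumerate}
\end{claim}
\begin{proof}
Let $Q$ be a set of $s$ indices in $[m]$ with the largest values of $r_i$, and let $r^*=\min_{i\in Q}r_i$. Put $r_i'=\min\{r_i,r^*\}$ for $i\le m$.

First assign the indices in $Q$ to distinct random vertices. Next, greedily choose $r_i-r^*$ private non-neighbors of $v_i$ for each $i\in Q$, and give them the last labels. This is possible because at most $\eta^2n$ vertices have been used in all. (If any $r_i>0$, then $d_1\le cn/\log n$.) Finally, assign the remaining indices to the remaining vertices uniformly at random. Let $L$ be the set of indices above $m$ assigned in this last stage, so that $|L|=\sum r_i'$.

In each random stage, $N_{G_2}[v]$ contains a proportion at most $\beta_0+\eta^2$ of the available vertices. In case (b) this proportion is at least $\beta_0-2\eta^2$. Consider a fixed set of $a$ indices assigned in one stage. By Hoeffding's inequality for sampling without replacement, the number sent into $N_{G_2}[v]$ deviates from its mean by more than $\eta^2a+s_1/2$ with probability at most $2n^{-8}$. A union bound gives a labeling that satisfies (ii). We can also require (\ref{eq:disc}) for the images of $L$ and of the sets $\{i:r_i'\ge j\}$, $1\le j\le r^*$.

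If $r^*=0$, we are done. Otherwise $|L|\ge sr^*$. Form a bipartite graph with the vertices indexed by $L$ on one side and $r_i'$ copies of each $v_i$ on the other, using adjacency in $\overline{G_2}$. Every vertex has at most $(\beta_0+2\eta^2)|L|+s_1r^*\le|L|/2$ non-neighbors on the opposite side. Hall's Theorem gives a perfect matching, which proves (i).
\end{proof}

Let $\Gamma=\overline{G_2}[\{v_1,\dots,v_m\}]$ and $f(v_i)=f_i$. It remains to find an $f$-factor of $\Gamma$, which must be connected if $M\ge2(n-1)$. Apply (\ref{eq:disc}) to $V(\Gamma)$, and also sum it over the level sets of $f$. For every vertex $v$ of $\Gamma$, this gives
\begin{equation}\label{eq:mass}
|N_\Gamma(v)|\ge(1-\beta)m\qquad\text{and}\qquad f(N_\Gamma(v))\ge(1-\beta)M_f.
\end{equation}

Suppose $M=2n-2$. Since $\delta(\Gamma)\ge(m+1)/2$, Ore's Theorem \cite{Ore} gives a Hamilton path between any two vertices of $\Gamma$. We take one between the two vertices with $f=1$. From now on $M\ne2n-2$.

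\subsubsection{Finding the Factor}
If $M<2n-2$, let $P$ be the graph with no vertices. If $M\ge2n$, let $P$ be the path given by the next claim. We will use it to join components.

\begin{claim}\label{cl:path}
There is a path $P$ in $\Gamma$ with $2t$ edges such that, for all $u,v\in V(\Gamma)$, more than $1/\eta$ edges $pp'$ of $P$ satisfy $up,vp'\in E(\Gamma)$.
\end{claim}
\begin{proof}
Start at any vertex, and repeatedly move to a random unused neighbor. By (\ref{eq:mass}), any two vertices have at least $48\eta m$ common neighbors, while the path uses at most $\eta m$ vertices. Hence, whatever the past, the next two steps go to a neighbor of $u$ and then to a neighbor of $v$ with probability at least $\eta^2$. By Chernoff's bound, fewer than $\eta^2t/2$ of the $t$ pairs of steps succeed with probability at most $\exp(-\eta^2t/8)\le n^{-3}$. Since $\eta^2t/2>1/\eta$, a union bound over $u$ and $v$ finishes the proof.
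\end{proof}

\begin{claim}\label{cl:factor}
The graph $\Gamma$ has an $f$-factor containing $P$.
\end{claim}
\begin{proof}
Let $f'=f-\deg_P$. Obtain $\Gamma'$ from $\Gamma$ by deleting the edges of $P$ and the vertices with $f'=0$. Reorder $V(\Gamma')$ so that $f'$ is non-increasing, moving only vertices of $P$. We check the hypotheses of Lemma~\ref{lem:factor} for $\Gamma'$ and $f'$.

Each new interval differs from an old interval in at most $2t+1$ vertices, and $2(2t+1)+s_1+2\le\eta^2s$. Thus Claim~\ref{cl:order}(ii) gives (H1). In case (b), it also shows that every vertex has at most $(1-\beta+7\eta^2)|I|$ neighbors in each interval $I$ with $|I|\ge s$. In case (a), we have $\beta\le\varphi(q_0)-24\eta\le\varphi(q+10\eta)$. In either case Lemma~\ref{lem:H2} gives (H2).

The sum of $f'$ is even, and it is at least $M_f-4t$. Also $g_{f'}\le g_f$, and the maximum of $f'$ is at most $\Delta_f$. Claim~\ref{cl:f} now gives (H3), because $x+4t\le\eta xy$ for $x,y\ge s$. It gives (H4) because $\Lambda\Delta_f-4t\ge Ks\Delta_f$. Adding $P$ to an $f'$-factor of $\Gamma'$ proves the claim.
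\end{proof}

This proves the theorem when $M<2n-2$.

\subsubsection{Joining the Components}
Let $M\ge2n$. Every $f$-factor $H$ has minimum degree at least two, so each of its components contains a cycle. Suppose $uv$ lies on a cycle of $H$, the edge $pp'$ lies in a different component of $H$, and $up,vp'\in E(\Gamma)$. Exchanging $uv$ and $pp'$ for $up$ and $vp'$ gives an $f$-factor in which the two components are merged.

Choose an $f$-factor $H$ containing $P$ with the fewest components. Let $C$ be a component not containing $P$, and let $uv$ lie on a cycle of $C$. There are $M_f$ ordered pairs $(p,p')$ with $pp'\in E(H)$. By (\ref{eq:mass}), at least $(1-2\beta)M_f\ge48\eta M_f$ of them satisfy $up,vp'\in E(\Gamma)$. By the choice of $H$, all these edges $pp'$ lie in $C$ or in $P$. Since $2t\le\eta M_f$, the component $C$ has at least $\eta M_f$ edges.

So at most $1/(2\eta)$ components do not contain $P$. We merge them one at a time into the component containing $P$, using one edge of $P$ for each exchange. By Claim~\ref{cl:path}, a suitable unused edge is always available. The result is a connected $f$-factor. This proves Theorem~\ref{thm:main}, subject to Lemma~\ref{lem:factor}.\qed

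\subsection{Proof of Lemma~\ref{lem:factor}}\label{sec:factor}
For disjoint sets $A,B\subseteq V$, put
\[
N=V-B,\qquad e=e(A,N),\qquad\sigma=f(B)-f(A)+e.
\]
Let $o(A,B)$ count the components $C$ of $\Gamma-A-B$ for which $f(C)+e(C,A)$ is odd. Tutte's Theorem \cite{Tu} says that $\Gamma$ has an $f$-factor if and only if $\sigma\ge o(A,B)$ for all $A$ and $B$. Moreover, $\sigma-o(A,B)\equiv M\pmod2$. Since $M$ is even, it suffices to prove $\sigma\ge\omega-1$, where $\omega$ is the number of all components of $\Gamma-A-B$.

By (H4), $m\ge Ks$. Divide $V$ into intervals $I_j$ with $s\le|I_j|<2s$, called \emph{blocks}. Write $z^+=\max\{z,0\}$ and set
\[
\alpha_j=\frac{|A\cap I_j|}{|I_j|},\qquad\nu_j=\frac{|N\cap I_j|}{|I_j|},\qquad x=\sum_j(\nu_j-\beta)^+|I_j|.
\]
Note that $\alpha_j\le\nu_j$. By (H1), every vertex has at least $x$ neighbors in $N$, so $e\ge|A|x$.

For $1\le l\le\Delta$, let $V_l=\{v:f(v)\ge l\}$. Each $V_l$ is a union of blocks together with part of at most one more block. Also $f(S)=\sum_l|S\cap V_l|$ for every $S\subseteq V$.

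\subsubsection{Two Easy Cases}
Suppose $x\le s$. Then $|N\cap V_l|\le\beta|V_l|+3s$ for every $l$. By (H4), $f(N)\le\beta M+3s\Delta\le M/2$. Hence $\sigma\ge f(N)-f(A)\ge\omega$.

From now on $x>s$. A component of $\Gamma-A-B$ with fewer than $x/2$ vertices sends more than $x/2$ edges to $A$. Therefore
\begin{equation}\label{eq:omega}
\omega\le2(|N|+e)/s.
\end{equation}

Suppose $A=\emptyset$ or $x\ge(1+\eta)\Delta$. Then $f(A)\le e/(1+\eta)$, so
\[
\sigma\ge|B|+\eta e/2\ge|B|+|A|+\eta e/4\ge0.
\]
This suffices if $\omega\le1$. If $\omega\ge2$, then (H1) gives $|N-A|\le2\beta m$, and so $|A|+|B|\ge20\eta m$. Then $\sigma\ge\omega$ by (\ref{eq:omega}).

\subsubsection{The Main Case}
Now $A\neq\emptyset$ and $s<x<(1+\eta)\Delta$. Put $\xi=\eta^2$. Call a block \emph{thin} if $\nu_j\le1/(1+\xi)$, and \emph{thick} otherwise. A thick block has $\nu_j-\beta\ge q+9\eta$. So the thick blocks contain at most $x/(q+9\eta)\le\min\{\Delta/q,\,4x\}$ vertices.

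Let $\mu_j$ be the minimum of $f$ on $I_j$. For a union $S$ of blocks, let $w(S)$ be the sum of $\mu_j|I_j|$ over the thin blocks in $S$. Put
\[
T=w(V),\qquad W=\sum_{I_j\text{ thin}}\nu_j\mu_j|I_j|.
\]
Since $f$ is monotone, replacing it by its minimum on each block lowers its sum by at most $2s\Delta$. Together with (H4) and $x\le e$, this gives
\begin{equation}\label{eq:TW}
T\ge(K-2)s\Delta\qquad\text{and}\qquad|N|\le W+4e.
\end{equation}

We enlarge $A$ and $N$ slightly and round them to unions of blocks. Let
\[
a_j=\min\{1,(1+\xi)\alpha_j\},\qquad b_j=\min\{1,(1+\xi)\nu_j\}.
\]
Choose $\theta$ uniformly from $(0,1)$. Let $A_\theta$ be the union of the blocks with $a_j>\theta$, and let $N_\theta$ be the union of the blocks with $b_j>1-\theta$. The probability that both $I_i\subseteq A_\theta$ and $I_j\subseteq N_\theta$ is $(a_i+b_j-1)^+$.

\begin{claim}\label{cl:edges}
$(1+\eta)e\ge(q+10\eta)\,\E\bigl[|A_\theta||N_\theta|\bigr]$.
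\end{claim}
\begin{proof}
Fix $i$ and $j$ with $a_i+b_j>1$, and let $z=e(A\cap I_i,N\cap I_j)/(|I_i||I_j|)$. Enlarge $A\cap I_i$ and $N\cap I_j$ at random within their blocks, independently, to sets of expected sizes $a_i|I_i|$ and $b_j|I_j|$. This adds at most $3\xi\alpha_i\nu_j|I_i||I_j|$ ordered pairs in expectation. By (H2),
\[
z+3\xi\alpha_i\nu_j\ge(q+10\eta)(a_i+b_j-1).
\]
The larger of $\alpha_i$ and $\nu_j$ is at least $1/(2+2\xi)\ge\beta+9\eta$. So (H1) gives $z\ge9\eta\min\{\alpha_i,\nu_j\}\ge9\eta\alpha_i\nu_j$. Thus $(1+\eta)z\ge(q+10\eta)(a_i+b_j-1)$. Multiply by $|I_i||I_j|$ and sum over $i$ and $j$.
\end{proof}

To allow for the variation of $f$ inside blocks, define
\[
\hat f(S)=\sum_{l=1}^{\Delta}\min\bigl\{|V_l|,\ |S\cap V_l|+2s\bigr\}.
\]
Then $\hat f(S)\le g(|S|+2s)$ and $\hat f(S)\le f(S)+2s\Delta$.

\begin{claim}\label{cl:round}
$f(A)\le\E\hat f(A_\theta)$ and $f(N)+\xi W\le\E\hat f(N_\theta)$.
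\end{claim}
\begin{proof}
Fix $l$. The blocks contained in $V_l$ are those with $\mu_j\ge l$. Let $Q$ be the rest of $V_l$, so that $|Q|<2s$. The $l$th term of $\hat f(N_\theta)$ is at least $|N_\theta\cap(V_l-Q)|+|Q|$. Its expectation is therefore at least
\[
\sum_{\mu_j\ge l}b_j|I_j|+|Q|\ \ge\ |N\cap V_l|+\xi\sum_{\substack{\mu_j\ge l\\ I_j\text{ thin}}}\nu_j|I_j|.
\]
Summing over $l$ proves the second inequality. The first follows in the same way from $a_j\ge\alpha_j$.
\end{proof}

\begin{claim}\label{cl:pair}
If $S$ and $S'$ are unions of blocks, then
\[
\hat f(S)+\hat f(S')-M\le(q+5\eta)|S||S'|+\frac{\xi}{8}\bigl(w(S)+w(S')\bigr).
\]
\end{claim}
\begin{proof}
Suppose both sets have at least $s/\eta$ vertices. By (H3), the left side is at most
\[
q(|S|+2s)(|S'|+2s)\le(q+5\eta)|S||S'|.
\]
Otherwise, say $|S|<s/\eta$. By (\ref{eq:TW}), the left side is at most
\[
(s/\eta+4s)\Delta-f(V-S')\le\frac{\xi}{8}T-\bigl(T-w(S')\bigr)\le\frac{\xi}{8}w(S').
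\]
The last step uses $w(S')\le T$.
\end{proof}

Both $\E w(A_\theta)$ and $\E w(N_\theta)$ are at most $(1+\xi)W\le2W$. Claims~\ref{cl:edges}, \ref{cl:round}, and~\ref{cl:pair} now give
\[
f(A)-f(B)=f(A)+f(N)-M\le\frac{(q+5\eta)(1+\eta)}{q+10\eta}\,e-\frac{\xi W}{2}\le(1-4\eta)e-\frac{\xi W}{2}.
\]
Finally, by (\ref{eq:omega}) and (\ref{eq:TW}),
\[
\sigma\ge4\eta e+\frac{\xi W}{2}\ge\frac{2(W+5e)}{s}\ge\omega.
\]
This proves Lemma~\ref{lem:factor}.\qed

\end{document}
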